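\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Uncountably many but fewer than continuum many translates of a Borel
set may tile the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in the iterated Sacks model the real line has a subgroup of
cardinality $\aleph_1<\mathfrak{c}$ with a $G_\delta$ transversal. Thus the
line is partitioned into $\aleph_1$ translates of one $G_\delta$ set. The
same holds, with a Borel tile, in every non-discrete locally compact Polish
group. The tile of the line is constructed in ZFC and has packing index
exactly $\aleph_1$. This answers the question of Banakh, Lyaskovska and
Repov\v{s} whether the packing index of a Borel set can lie strictly between
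$\aleph_0$ and $\mathfrak{c}$.
\end{abstract}

The real line is partitioned by countably many translates of $[0,1)$ and by
continuum many translates of a point. Can a Borel set tile it with an
intermediate number of translates? A measurable set with uncountably many
disjoint translates is null, so Martin's Axiom rules this out. By Silver's
theorem \cite{Si} the tile cannot be a subgroup in any model of set theory.
We show that such a tiling may nevertheless exist, and that the translations
may even form a group.

\begin{theorem}
\label{tiling}The following holds in the iterated Sacks model, where
$\mathfrak{c}=\aleph_2$. Let $G$ be a Polish group that has a non-discrete
locally compact subgroup. Then there are a Borel set $X\subseteq G$ and a
subgroup $T\leq G$ of cardinality $\aleph_1$ such that the translates $tX$
$(t\in T)$ partition $G$. If $G=\mathbb{R}$ or $G$ is profinite, then $X$ can
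be chosen to be $G_\delta$.
\end{theorem}

Every infinite compact group has an infinite metrizable quotient. Taking
preimages, we see that in this model it too is tiled by $\aleph_1$ translates
of a Borel set.

Let $G$ be an Abelian group. Call $Z\subseteq G$ a \emph{packing} for
$X\subseteq G$ if the sets $X+z$ $(z\in Z)$ are pairwise disjoint. The
\emph{packing index} of $X$ is the supremum of the cardinalities of its
packings. If $Z$ is a packing, then $-Z$ meets each translate of $X$ at most
once, so at least $|Z|$ translates are needed to cover $G$. Banakh,
Lyaskovska and Repov\v{s} \cite{BLR} proved that the packing index of a
$\sigma$-compact subset of a Polish group is either countable or
$\mathfrak{c}$. Hence a tile of the line as in Theorem \ref{tiling} cannot be
$F_\sigma$, and the class $G_\delta$ is optimal. They asked whether a Borel
set can have an intermediate packing index. It can, whenever the continuum
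hypothesis fails.

\begin{theorem}
\label{packing}The following holds in ZFC. Let $G$ be an Abelian Polish group
that has a non-discrete locally compact subgroup. Then some Borel set
$X\subseteq G$ has packing index exactly $\aleph_1$ and has no perfect
packing. If $G=\mathbb{R}$ or $G$ is profinite, then $X$ can be chosen to be
$G_\delta$.
\end{theorem}

As far as we know, earlier results give either congruent pieces or disjoint
pieces, but not both. Consistently, fewer than $\mathfrak{c}$ translates of a
compact nullset cover the group. This is due to Elekes and Stepr\={a}ns
\cite{ES} for the line, and was extended by Elekes and T\'{o}th \cite{ET} and
by Ab\'{e}rt \cite{Ab}, who treated the profinite groups. On the other hand,
the line is consistently a disjoint union of $\aleph_1<\mathfrak{c}$ compact
sets, see \cite{Mi} and \cite[Chapter 2]{CP}. Close to Theorem \ref{packing}
is the work of Ros\l anowski and Shelah \cite{RS} on the opposite relation.
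They force a Borel set that has uncountably many, but not perfectly many,
translates any two of which share at least six points. Our construction is
tied to $\aleph_1$ and leaves the following open.

\begin{question}
Is it consistent that the line is partitioned into $\kappa$ translates of a
Borel set, where $\aleph_1<\kappa<\mathfrak{c}$?
\end{question}

We start from the main idea of \cite{Ab}. A sparse random subset of a large
finite group contains a translate of every $k$-element set, and using such
sets on a rapidly decreasing sequence of scales one gets a compact nullset
that contains a translate of every sufficiently thin set. We put two disjoint
sets of this kind on each scale and index the scales by a binary tree. A thin
set can then be translated so that each of its points spells out the set, the
translation and a list of earlier translations. This information lets us
delete a $\sigma$-compact part of the nullset and keep the translates of the
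rest disjoint. Letting one real list countably many others through continuous
functions is a known way to get uncountable squares without perfect squares,
see Shelah \cite{Sh} and Kubi\'{s} and Vejnar \cite{KV}.

Perfect sets are assumed to be non-empty. Following Ciesielski and
Pawlikowski \cite{CP}, a \emph{cube} in a Polish space $H$ is a continuous
map $u:\prod_{n\in\mathbb{N}}K_n\rightarrow H$ that is either injective or
constant, where the $K_n$ are perfect subsets of $2^{\mathbb{N}}$. A
\emph{subcube} of $u$ is its restriction to another such product. Both
theorems will be deduced from the next one, which needs no extra axioms.

\begin{theorem}
\label{main}Let $H$ be an infinite compact metrizable Abelian group such that
for every integer $m$ the subgroup $mH$ is trivial or infinite. Then there
are a $G_\delta$ set $X\subseteq H$, contained in a compact nullset, and a
family $\mathcal{T}$ of countable subgroups of $H$ with the following
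properties.

\begin{enumerate}
\item Every $T\in\mathcal{T}$ is a packing for $X$. The family $\mathcal{T}$
contains $\{0\}$ and is closed under unions of countable chains.

\item For every $T\in\mathcal{T}$ and every cube $u$ in $H$ there is
$T'\in\mathcal{T}$ with $T\subseteq T'$ such that $X+T'$ contains the range
of a subcube of $u$.

\item Every packing for $X$ has cardinality at most $\aleph_1$, and no
packing for $X$ is perfect.
\end{enumerate}
\end{theorem}

The proof takes several lemmas. The first is a variant of the random
construction in \cite{Ab}.

\begin{lemma}
\label{finite}Let $k,L\geq 2$ be integers and let $\delta>0$. Let $Q$ be a
finite Abelian group whose order $q$ is large enough in terms of $k,L,\delta$,
and let $V\subseteq Q$ satisfy $|V|\geq\delta q$. Then $Q$ has a partition
into $L$ classes such that for every class $Q'$ and every $Y\subseteq Q$ with
$|Y|\leq k$ there is $f\in V$ with $Y-f\subseteq Q'$.
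\end{lemma}

\noindent\textbf{Proof. }Assign the elements of $Q$ to the classes
independently and uniformly at random. Fix a class and a non-empty $Y$. The
sets $Y-f$ and $Y-f'$ meet only if $f-f'\in Y-Y$, so we can greedily choose
at least $\delta q/k^2$ elements $f\in V$ for which the sets $Y-f$ are
pairwise disjoint. These sets lie in the given class independently, each with
probability at least $L^{-k}$. Hence the partition fails with probability at
most
\begin{equation*}
Lq^k(1-L^{-k})^{\delta q/k^2},
\end{equation*}
which is less than $1$ for large $q$. $\square$

\bigskip

Until Theorem \ref{main} is proved, $H$ is a group as in that theorem and
$\mu$ is its Haar probability measure. Fix an invariant metric on $H$, write
$\|x\|$ for the distance of $x$ from $0$ and put $B(r)=\{x:\|x\|\leq r\}$.
Balls are closed unless stated otherwise.

\begin{lemma}
\label{compact}Let $U\subseteq H$ be an open neighbourhood of $0$, let
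$k\geq 2$ and let $\eta>0$. Then there are disjoint closed sets
$C^0,C^1\subseteq H$ of measure at most $\eta$ such that for every
$\ell\in\{0,1\}$ and every $Y\subseteq H$ with $|Y|\leq k$ there is $f\in U$
with $Y-f\subseteq\operatorname{int}C^\ell$.
\end{lemma}

\noindent\textbf{Proof. }Let $L\geq 1+1/\eta$. It is enough to find $L$
disjoint closed sets with the translation property, since two of them have
measure at most $\eta$.

If the dual group of $H$ is torsion, then $H$ has arbitrarily large finite
continuous quotients $Q$. The image $V$ of $U$ satisfies
$|V|\geq\mu(U)|Q|$. We take the preimages of the classes given by Lemma
\ref{finite}.

Otherwise there is a continuous open epimorphism
$\chi:H\rightarrow\mathbb{R}/\mathbb{Z}$. For a suitable $\delta>0$ and every
$q$, the set $V=\{b\in\mathbb{Z}/q\mathbb{Z}:b/q\in\chi(U)\}$ has at least
$\delta q$ elements. Apply Lemma \ref{finite} with $5k$ in place of $k$. Let
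$J_a$ be the arc $[a/q,(a+1)/q]$, and to a class $Q'$ assign the closed set
\begin{equation*}
C'=\bigcup\{\chi^{-1}(J_a):a-1,\,a,\,a+1\in Q'\}.
\end{equation*}
These sets are pairwise disjoint. For $y\in Y$ choose $a_y$ with
$\chi(y)\in J_{a_y}$. There is $b\in V$ such that $a_y+j-b\in Q'$ for all
$y\in Y$ and $|j|\leq 2$. If $f\in U$ and $\chi(f)=b/q$, then
$Y-f\subseteq\operatorname{int}C'$. $\square$

\bigskip

We now choose the scales. Call an integer $m$ \emph{effective} if
$mH\neq\{0\}$. In this case $mH$ is infinite, so the kernel of multiplication
by $m$ is not open. Therefore $\{f:mf\in W\}$ is nowhere dense for every
finite $W\subseteq H$.

List the finite binary strings as $\sigma_0,\sigma_1,\ldots$ in order of
non-decreasing length, and note that $i\geq|\sigma_i|$. We construct finite
sets $F_i\subseteq H$, closed sets $C_i^0,C_i^1\subseteq H$ and numbers
$\varepsilon_i>0$. With the notation
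\begin{equation*}
W_i=\Big\{\sum_{j<i}\sum_{f\in F_j}c_{j,f}f\;:\;c_{j,f}\in\mathbb{Z},\
|c_{j,f}|\leq i+1\Big\}
\end{equation*}
we require the following.

\begin{enumerate}
\item[(a)] If $i>0$, then $F_i\subseteq B(\varepsilon_{i-1}/(2i))$ and
$\varepsilon_i\leq\varepsilon_{i-1}/2$.

\item[(b)] The sets $C_i^0,C_i^1$ have measure at most $4^{-|\sigma_i|}$ and
their distance is greater than $2\varepsilon_i$.

\item[(c)] For every $\ell\in\{0,1\}$ and every $Y\subseteq H$ with
$|Y|\leq|\sigma_i|+2$ there is $f\in F_i$ with
$Y+W_i+B(2\varepsilon_i)-f\subseteq C_i^\ell$.

\item[(d)] If $f\in F_i$, $v\in W_i$ and $m$ is effective with
$|m|\leq i+1$, then $\|mf+v\|>3\varepsilon_i$.
\end{enumerate}

At step $i$ the finite symmetric set $W_i$ is known. Apply Lemma
\ref{compact} with $k=(|\sigma_i|+2)|W_i|$ and $\eta=4^{-|\sigma_i|}$, taking
for $U$ the open ball of radius $\varepsilon_{i-1}/(2i)$ around $0$, or $U=H$
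if $i=0$. Given $\ell$ and a tuple $Y\in H^{|\sigma_i|+2}$, the elements
$f\in U$ with $Y+W_i-f\subseteq\operatorname{int}C_i^\ell$ form a non-empty
open set. So one of them satisfies $mf\notin W_i$ for all effective $m$ with
$|m|\leq i+1$. The same $f$ works, with a fixed positive margin, for all
tuples close to $Y$. By compactness finitely many such $f$ serve all tuples
and both values of $\ell$. Let $F_i$ consist of these. Then every small
enough $\varepsilon_i$ satisfies (a)--(d).

For $\sigma=\sigma_i$ we also write $F_\sigma$, $C_\sigma^\ell$, $W_\sigma$
and $\varepsilon_\sigma$. Put $r_n=\min\{\varepsilon_\sigma:|\sigma|\leq n\}$,
so that $r_{n+1}\leq r_n/2$. A non-empty compact set is \emph{thin} if for
every $n$ it can be covered by $n+2$ balls of radius $r_n$. The thin sets
form a compact space in the Hausdorff metric, and this space is therefore a
continuous image of the Cantor set.

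The elements $e\in 2^{\mathbb{N}}$ will be called \emph{codes}, and $e|n$
denotes the initial segment $(e(0),\ldots,e(n-1))$. Let $N_0,\ldots,N_3$ be
the residue classes of $\mathbb{N}$ modulo $4$. The bits in $N_0$ are kept
free, and the others are read as follows.

\begin{itemize}
\item Fix a continuous map $e\mapsto P(e)$ onto the space of thin sets that
depends only on the bits in $N_1$.

\item Split $N_2$ into infinitely many infinite sets. Let
$h_k(e)\in 2^{\mathbb{N}}$ be the subsequence of $e$ along the $k$-th of
them.

\item Choose disjoint finite sets $I_n\subseteq N_3$ with $\min I_n>n$, so
large that there are surjections $\varphi_\sigma:2^{I_n}\rightarrow F_\sigma$
for all $\sigma$ of length $n$. Put
\begin{equation*}
f_n(e)=\varphi_{e|n}(e|_{I_n})\qquad\text{and}\qquad
t(e)=\sum_{n=0}^\infty f_n(e).
\end{equation*}
\end{itemize}

By (a) the series converges absolutely and uniformly, so $t$ is continuous.
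Let $X(e)=P(e)-t(e)$. We call $e$ \emph{admissible} if
\begin{equation}
P(e)+W_{e|n}+B(\varepsilon_{e|n})-f_n(e)\subseteq C_{e|n}^{e(n)}
\label{adm}
\end{equation}
for all $n$. The admissible codes form a closed set. Finally, for
$A\subseteq H$ let
\begin{equation*}
M(A)=\big\{e:\text{some }x\in A\text{ lies in }C_{e|n}^{e(n)}
\text{ for all sufficiently large }n\big\}.
\end{equation*}
The next lemma says that the points of $X(e)$ spell out $e$, and that
translations belonging to other codes damage only finitely many letters.

\begin{lemma}
\label{marks}1) Let $e$ be admissible and let $x\in X(e)$. Then
$x\in C_{e|n}^{e(n)}$ for all $n$. If $w$ lies in the group generated by
$\{t(e'):e'\neq e\}$, then $e\in M(\{x+w\})$.\newline
2) Let $w=mt(e)+\sum_{j=1}^s m_jt(e_j)$, where $m$ is effective. If
$e_j|n\neq e|n$ for all $j$ and $|m|+\sum_j|m_j|\leq n+1$, then
$\|w\|>2r_n$. In particular, $w\neq 0$ whenever all the $e_j$ differ from
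$e$.
\end{lemma}

\noindent\textbf{Proof. }Consider any finite sum $v=\sum_jc_jt(a_j)$ with
integer coefficients satisfying $\sum_j|c_j|\leq i+1$. Expand it and sort the
terms $c_jf_n(a_j)$ by the position of $a_j|n$ in our list of strings. The
terms before $\sigma_i$ add up to an element of $W_i$. By (a), the terms
after $\sigma_i$ have total norm at most
\begin{equation*}
(i+1)\sum_{l>i}\frac{\varepsilon_{l-1}}{2l}\leq\varepsilon_i.
\end{equation*}
Hence
\begin{equation}
v\in W_i+B(\varepsilon_i)+\sum_{j\,:\,a_j\text{ extends }\sigma_i}
c_jf_{|\sigma_i|}(a_j).  \label{split}
\end{equation}

For 1), write $x=y-t(e)$ with $y\in P(e)$, and let $\sigma_i=e|n$. We can
apply (\ref{split}) to $v=-t(e)$ for all $n$. For large $n$ we can also apply
it to $v=w-t(e)$, and then no code occurring in $w$ extends $e|n$. In both
cases $v\in W_i+B(\varepsilon_i)-f_n(e)$, so $y+v\in C_{e|n}^{e(n)}$ by
(\ref{adm}).

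For 2), let again $\sigma_i=e|n$. Then (\ref{split}) gives
$w\in W_i+B(\varepsilon_i)+mf_n(e)$, and so
$\|w\|>2\varepsilon_i\geq 2r_n$ by (d). $\square$

\bigskip

Let $X^*$ be the union of the sets $X(e)$ over all admissible $e$. By Lemma
\ref{marks} and (b), each $x\in X^*$ lies in $X(e)$ for exactly one
admissible $e$. We call this code the \emph{owner} of $x$ and denote it by
$o(x)$. The set of pairs $(x,e)$ with $e$ admissible and $x\in X(e)$ is
compact, so $X^*$ is compact and $o$ is continuous. For every $n$ the sets
$C_\sigma^\ell$ with $|\sigma|=n$ cover $X^*$. Thus
$\mu(X^*)\leq 2^{n+1}4^{-n}$, and $X^*$ is a nullset.

We will have to choose codes outside certain small sets. A subset of $H$ is
\emph{narrow} if it is a countable union of sets each of which can be covered
by $n^{O(1)}$ balls of radius $r_n$ as $n\rightarrow\infty$. A set of codes
is \emph{narrow} if it is a countable union of sets each of which has
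$n^{O(1)}$ initial segments of length $n$. Both notions define
$\sigma$-ideals containing the singletons. Thin sets are narrow. Since
$2r_{n+1}\leq r_n$, the sum and the difference of two narrow subsets of $H$
are narrow.

By uniform continuity there are integers $\nu(n)\geq n$ such that $X(e)$ and
$X(e')$ are within Hausdorff distance $r_n$ whenever $e|\nu(n)=e'|\nu(n)$. A
non-empty compact set $P$ is \emph{very thin} if for every $n$ it can be
covered by $n+2$ balls of radius $r_{\nu(n)}$. Such a set is thin. Put
\begin{equation*}
S(P)=\bigcup_{e\in M(P)}X(e).
\end{equation*}

\begin{lemma}
\label{narrow}1) If $A\subseteq H$ is narrow and $m$ is effective, then
$M(A)$ and $\{e:mt(e)\in A\}$ are narrow.\newline
2) If $P$ is very thin, then $S(P)$ is narrow.\newline
3) Let $P$ be thin and let $E$ be a countable set of codes. Then the set of
admissible codes $a$ with $P(a)=P$ and
$E\subseteq\{h_k(a):k\in\mathbb{N}\}$ is not narrow.
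\end{lemma}

\noindent\textbf{Proof. }1) For a string $\sigma$ let $M_\sigma(A)$ be the
set of codes $e$ extending $\sigma$ for which some $x\in A$ lies in
$C_{e|n}^{e(n)}$ for all $n\geq|\sigma|$. Then
$M(A)=\bigcup_\sigma M_\sigma(A)$. By (b), a ball $B$ of radius $r_n$ meets
at most one of $C_\tau^0,C_\tau^1$ when $|\tau|\leq n$. So all codes in
$M_\sigma(B)$ have the same initial segment of length $n$. By 2) of Lemma
\ref{marks} the same is true of the codes with $mt(e)\in B$, once
$n\geq 2|m|$. Both assertions follow.

2) Fix $\sigma$. By the previous paragraph $M_\sigma(P)$ has at most $n+2$
initial segments of length $\nu(n)$. Each $X(e)$ is thin. Hence the union of
the $X(e)$ with $e\in M_\sigma(P)$ is covered by $(n+2)^2$ balls of radius
$2r_n\leq r_{n-1}$.

3) Choose the bits of $a$ in $N_1$ so that $P(a)=P$, and those in $N_2$ so
that the $h_k(a)$ include all members of $E$. Choose the bits in $N_0$ and in
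$N_3\setminus\bigcup_nI_n$ arbitrarily. Now fill in $I_0,I_1,\ldots$ in turn.
When we come to $I_n$, the bits $a(0),\ldots,a(n)$ are already known, because
$\min I_l>n$ for $l\geq n$. The set $P$ is covered by $n+2$ balls of radius
$\varepsilon_{a|n}$, so (c) gives $f\in F_{a|n}$ with
\begin{equation*}
P+W_{a|n}+B(\varepsilon_{a|n})-f\subseteq C_{a|n}^{a(n)}.
\end{equation*}
Choose the bits in $I_n$ so that $f_n(a)=f$. The resulting code is
admissible.

Thus the set in question projects onto $2^{N_0}$. A set with $n^{O(1)}$
initial segments of length $4n$ realises only $n^{O(1)}$ of the $2^n$
possibilities for the first $n$ bits in $N_0$. So the projection of a narrow
set to $2^{N_0}$ has measure zero. $\square$

\bigskip

Next we describe the differences that may occur in our packings. A
\emph{pattern} is a tuple $\pi=(m;m_1,k_1,\ldots,m_s,k_s)$, where $s\geq 0$,
$m$ is effective, $m_j\in\mathbb{Z}$ and $k_j\in\mathbb{N}$. Let $U_\pi$ be
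the open set of codes $e$ that differ from each of
$h_{k_1}(e),\ldots,h_{k_s}(e)$. For $e\in U_\pi$ put
\begin{equation*}
w_\pi(e)=mt(e)+\sum_{j=1}^sm_jt(h_{k_j}(e)),\qquad
\Sigma_\pi(e)=\{e,h_{k_1}(e),\ldots,h_{k_s}(e)\}.
\end{equation*}
The sets $D_\pi=w_\pi(U_\pi)$ are $\sigma$-compact. Their union $D$ is
symmetric, and $0\notin D$ by Lemma \ref{marks}.

\begin{lemma}
\label{grid}Let $\pi$ be as above and let $A,A'\subseteq H$ have $3s+4$
elements each. Then $A-A'\not\subseteq D_\pi$.
\end{lemma}

\noindent\textbf{Proof. }Suppose that for all $x\in A$ and $y\in A'$ there is
$e_{xy}\in U_\pi$ with $w_\pi(e_{xy})=x-y$. The code $e_{xy}$ is an injective
function of each index when the other is fixed. Choose $x,x'\in A$ and
$y,y'\in A'$ independently and uniformly at random. Conditioning on
everything but $y$, we see that each of the events
$e_{xy}\in\Sigma_\pi(e_{xy'})$ and $e_{xy}\in\Sigma_\pi(e_{x'y'})$ has
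probability at most $(s+1)/(3s+4)$. Conditioning on everything but $x$ gives
the same bound for $e_{xy}\in\Sigma_\pi(e_{x'y})$. So for some choice none of
the three events occurs. Then in the relation
\begin{equation*}
w_\pi(e_{xy})-w_\pi(e_{xy'})-w_\pi(e_{x'y})+w_\pi(e_{x'y'})=0
\end{equation*}
the code $e_{xy}$ occurs exactly once, and its coefficient is effective. This
contradicts 2) of Lemma \ref{marks}. $\square$

\bigskip

We can now define the tile. Call $x\in X^*$ \emph{bad} if there are a pattern
$\pi$ and a code $b\in U_\pi$ such that $x'=x+w_\pi(b)$ lies in $X^*$ and
\begin{equation*}
\text{either}\quad o(x)=o(x')\quad\text{or}\quad
\{o(x),o(x')\}\cap\Sigma_\pi(b)=\emptyset.
\end{equation*}
For fixed $\pi$ the pairs $(x,b)$ with this property form a finite Boolean
combination of closed subsets of the compact metric space
$X^*\times 2^{\mathbb{N}}$. So the set of bad points is $\sigma$-compact, and
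\begin{equation*}
X=\{x\in X^*:x\text{ is not bad}\}
\end{equation*}
is a $G_\delta$ set.

For a set $E$ of codes let $T(E)$ be the group generated by
$\{t(e):e\in E\}$. We say that $E$ is \emph{good} if it is countable, $P(e)$
is very thin for all $e\in E$, and $T(E)$ is a packing for $X$. The central
step of the proof enlarges a good set so as to cover a prescribed compact
set.

\begin{lemma}
\label{extend}Let $E$ be good and let $P$ be a very thin set such that
\begin{equation*}
(P-P)\cap D=\emptyset\qquad\text{and}\qquad P\cap(X+T(E))=\emptyset.
\end{equation*}
Then there is a code $a$ such that $P\subseteq X+t(a)$ and $E\cup\{a\}$ is
good.
\end{lemma}

\noindent\textbf{Proof. }Let $T=T(E)$. By 2) of Lemma \ref{narrow} the set
\begin{equation*}
R=S(P)\cup\bigcup_{e\in E}\big(X(e)\cup S(P(e))\big)
\end{equation*}
is narrow. Hence so is $A=(R-R+T)\cup(R-P+T)$. By 1) and 3) of the same lemma
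there is an admissible code $a$ with $P(a)=P$ and
$E\subseteq\{h_k(a):k\in\mathbb{N}\}$ such that
\begin{equation}
a\notin E\cup M(R)\qquad\text{and}\qquad mt(a)\notin A\ \text{ for all
effective }m.  \label{choice}
\end{equation}

We first show that $X(a)\subseteq X$, that is, $P\subseteq X+t(a)$. Suppose
that $x=y-t(a)$ is bad, where $y\in P$, and let $x'=x+w_\pi(b)$ witness this.
We have $o(x)=a$. Put $e'=o(x')$. If $e'=a$, then $w_\pi(b)\in P-P$, contrary
to the assumption. So $e'\neq a$, and neither $a$ nor $e'$ belongs to
$\Sigma_\pi(b)$. Apply 1) of Lemma \ref{marks} to
\begin{equation*}
y=x'+\big(t(a)-w_\pi(b)\big).
\end{equation*}
It gives $e'\in M(P)$, whence $x'\in X(e')\subseteq S(P)\subseteq R$. Applied
to $x'=x+w_\pi(b)$, the same lemma now gives $a\in M(R)$. This contradicts
(\ref{choice}).

It remains to show that $T(E\cup\{a\})$ is a packing for $X$. Suppose not.
Since $T$ is a packing, there are $x,x'\in X$ with
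\begin{equation}
x'-x=mt(a)+v,\qquad m\text{ effective},\quad v\in T.  \label{clash}
\end{equation}
The code $a$ lists the members of $E$ and is not one of them. So the right
hand side equals $w_\pi(a)$ for a pattern $\pi$ with $a\in U_\pi$ and
$\Sigma_\pi(a)\subseteq E\cup\{a\}$. As $x$ is not bad, the owners $e=o(x)$
and $e'=o(x')$ are distinct and at least one of them lies in $E\cup\{a\}$.
Interchanging $x$ and $x'$ preserves the form of (\ref{clash}), so we may
assume that $e\in E\cup\{a\}$ and $e'\neq a$. Put $y=x+t(e)\in P(e)$.

We claim that $x'\in R$. This is clear if $e'\in E$. Otherwise
$e'\notin E\cup\{a\}$, while $y-x'\in T(E\cup\{a\})$. Lemma \ref{marks} then
gives $e'\in M(P(e))$, and so $x'\in S(P(e))\subseteq R$, as claimed.

If $e\in E$, then also $x\in R$, and $mt(a)=x'-x-v\in A$. This contradicts
(\ref{choice}). Hence $e=a$, so $y\in P$ and (\ref{clash}) becomes
\begin{equation*}
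(m-1)t(a)=x'-y-v\in A.
\end{equation*}
By (\ref{choice}) the integer $m-1$ is not effective. Thus the left hand side
is $0$ and $y=x'-v\in X+T$. But $P$ is disjoint from $X+T$, a contradiction.
$\square$

\bigskip

The last lemma supplies sets to which Lemma \ref{extend} applies. Its proof
uses the category method behind Mycielski's theorem, see
\cite[19.1]{Ke}.

\begin{lemma}
\label{cube}Let $\Omega\subseteq H$ be Borel. Every cube in $H$ has a subcube
whose range $P$ is very thin, satisfies $(P-P)\cap D=\emptyset$, and is
either contained in $\Omega$ or disjoint from it.
\end{lemma}

\noindent\textbf{Proof. }This is clear for constant cubes, so let $u$ be
injective on $K=\prod_nK_n$. Passing to a basic clopen box, we may assume
that $u^{-1}(\Omega)$ or its complement is covered by closed nowhere dense
sets $Z_0,Z_1,\ldots\subseteq K$. Write $D=\bigcup_l\Delta_l$, where each
$\Delta_l$ is a compact subset of some $D_\pi$.

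Let $\mathcal{Q}$ be the space of sequences $(Q_n)$ of non-empty compact sets
$Q_n\subseteq K_n$, with the product of the Vietoris topologies. Let
$\mathcal{O}_l$ be the open set of those sequences for which $Q=\prod_nQ_n$
satisfies
\begin{equation*}
Q\cap Z_l=\emptyset\qquad\text{and}\qquad
(u(Q)-u(Q))\cap\Delta_l=\emptyset.
\end{equation*}
We show that $\mathcal{O}_l$ is dense. A basic open set of $\mathcal{Q}$ is
given by disjoint non-empty clopen sets
$V_{n,1},\ldots,V_{n,d_n}\subseteq K_n$ for each $n$, where $d_n=1$ and
$V_{n,1}=K_n$ for all but finitely many $n$. It requires $Q_n$ to meet each
$V_{n,j}$ and to lie in their union. Every point
$v\in\Pi=\prod_{n,j}V_{n,j}$ gives such a sequence, namely
$Q_n=\{v_{n,1},\ldots,v_{n,d_n}\}$. Then $Q$ consists of the finitely many
points $v^\alpha=(v_{n,\alpha(n)})_n$, where $1\leq\alpha(n)\leq d_n$.

For each $\alpha$ the condition $v^\alpha\in Z_l$ defines a nowhere dense
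subset of $\Pi$. For $\alpha\neq\beta$ the closed condition
$u(v^\alpha)-u(v^\beta)\in\Delta_l$ does so too. Indeed, suppose that it
holds on a non-empty open box. Choose $n$ with $\alpha(n)\neq\beta(n)$ and
vary only the coordinates $v_{n,\alpha(n)}$ and $v_{n,\beta(n)}$. The first
moves only $v^\alpha$ and the second only $v^\beta$. Since $u$ is injective,
we get infinite sets $A,A'$ with $A-A'\subseteq\Delta_l$, contrary to Lemma
\ref{grid}. As $0\notin\Delta_l$, any $v$ outside these finitely many nowhere
dense sets gives an element of $\mathcal{O}_l$. This proves density.

The sequences with all $Q_n$ perfect are comeager in $\mathcal{Q}$, so one of
them lies in every $\mathcal{O}_l$. It gives a subcube with the second and
third required properties, and these pass to further subcubes.

Identify each $Q_n$ with $2^{\mathbb{N}}$, and thus $Q$ with
$2^{\mathbb{N}\times\mathbb{N}}$. There are finite sets
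$J_0\subseteq J_1\subseteq\ldots$ of coordinates such that points agreeing on
$J_n$ have images at distance at most $r_{\nu(n)}$. Choose distinct
coordinates $p_1,p_2,\ldots$, infinitely many in each row
$\{n\}\times\mathbb{N}$, with $p_j\notin J_{2^j}$. The points of $Q$ that
vanish outside these coordinates form a product of perfect sets. They have at
most $n+1$ different restrictions to $J_n$, so the range of the corresponding
subcube is very thin. $\square$

\bigskip

\noindent\textbf{Proof of Theorem \ref{main}. }The $G_\delta$ set $X$ lies in
the compact nullset $X^*$. Let $\mathcal{T}=\{T(E):E\text{ is good}\}$. The
empty set is good. If the sets $E_n$ are good and the groups $T(E_n)$ form a
chain, then $T(\bigcup_nE_n)=\bigcup_nT(E_n)$ is a packing, so
$\bigcup_nE_n$ is good. This proves 1).

For 2), let $T=T(E)$ with $E$ good and apply Lemma \ref{cube} with
$\Omega=X+T$. If the resulting set $P$ lies in $\Omega$, take $T'=T$.
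Otherwise take $T'=T(E\cup\{a\})$, with $a$ given by Lemma \ref{extend}.

For 3), we first note that $H\setminus D\subseteq X-X$. Indeed, let
$d\notin D$. Since $X$ is null, there is $y$ such that $P=\{y,y+d\}$ is
disjoint from $X$. Lemma \ref{extend} with $E=\emptyset$ shows that a
translate of $P$ lies in $X$. It follows that the difference of two distinct
points of a packing $Z$ always belongs to $D$.

If $Z$ is perfect, then the Baire category theorem in $Z\times Z$ gives
non-empty relatively open sets $A,A'\subseteq Z$ such that $A-A'$ lies in a
compact subset of some $D_\pi$. This contradicts Lemma \ref{grid}.

If $|Z|\geq\aleph_2$, take disjoint subsets $Z_1,Z_2\subseteq Z$ of
cardinalities $\aleph_1$ and $\aleph_2$. There are countably many patterns.
So for each $z\in Z_2$ there are a pattern $\pi$ and a set $A'\subseteq Z_1$,
of the finite size that Lemma \ref{grid} assigns to $\pi$, with
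$z-A'\subseteq D_\pi$. There are only $\aleph_1$ pairs $(\pi,A')$, so one
pair serves infinitely many $z$. This again contradicts Lemma \ref{grid}.
$\square$

\bigskip

It remains to add the set theory and to pass to larger groups.

\bigskip

\noindent\textbf{Proof of Theorem \ref{tiling}. }For an uncountable Polish
space consider the following game of length $\omega_1$. In each round Player
I chooses a cube in the space and Player II answers with a subcube of it.
Player I wins if the ranges of the answers cover the space. The axiom
$\mathrm{CPA}_{\mathrm{cube}}^{\mathrm{game}}$ states that
$\mathfrak{c}=\aleph_2$ and that Player II has no winning strategy in any of
these games. It holds in the iterated Sacks model
\cite[Chapters 2 and 7]{CP}, and it is all that we use about that model.

Let first $H$, $X$ and $\mathcal{T}$ be as in Theorem \ref{main}. We give
Player II the following strategy. During the play she builds an increasing
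sequence of groups $T_\alpha\in\mathcal{T}$, starting with $\{0\}$ and taking
unions at limit stages. In round $\alpha$ she applies 2) of Theorem
\ref{main}, through a fixed choice function, to $T_\alpha$ and the cube just
played. This gives $T_{\alpha+1}$ and an answer whose range lies in
$X+T_{\alpha+1}$. By the axiom she loses some play in which she follows this
strategy. For that play $T=\bigcup_{\alpha<\omega_1}T_\alpha$ is a subgroup
and a packing for $X$, and $X+T=H$. Since $X$ is null, $|T|=\aleph_1$.

This applies to $H=\mathbb{R}/\mathbb{Z}$. Choose $c\in\mathbb{R}$ whose
image is outside the closure of $X$, and let $\widetilde{X}$ be the preimage
of $X$ in $[c,c+1)$. It is a $G_\delta$ set, and its translates by the
preimage of $T$ partition $\mathbb{R}$.

Now let $G$ have a non-discrete locally compact, hence closed, subgroup
$G_0$. We claim that $G_0$ has a closed subgroup $H$ that is either
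isomorphic to $\mathbb{R}$ or satisfies the hypothesis of Theorem \ref{main}.
Suppose that $G_0$ has an infinite compact subgroup. By Zelmanov's theorem
\cite{Ze} every infinite compact group has an infinite Abelian subgroup, so
$G_0$ has an infinite compact Abelian subgroup $H_0$. If $mH_0$ is infinite
for all $m\neq 0$, take $H=H_0$. Otherwise $H_0$ has finite exponent, so
$H=\{x\in H_0:px=0\}$ is infinite for some prime $p$, and this group will do.
Suppose next that all compact subgroups of $G_0$ are finite. By the
Gleason--Yamabe theorem \cite{MZ}, an open subgroup of $G_0$ is an extension
of a Lie group by a compact normal subgroup. So $G_0$ is a Lie group of
positive dimension. The closure of a non-trivial one-parameter subgroup is a
torus or a copy of $\mathbb{R}$, and here it cannot be a torus. The claim
follows.

Let $X$ and $T$ now denote the tile and the subgroup obtained above for $H$.
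There is a Borel set $\Lambda\subseteq G$ meeting every coset $Hg$ exactly
once \cite[12.17]{Ke}. Multiplication $H\times\Lambda\rightarrow G$ is a
continuous bijection, hence a Borel isomorphism \cite[15.2]{Ke}. So
$X\Lambda$ is Borel, and the sets $tX\Lambda$ $(t\in T)$ partition $G$. If
$G$ is profinite, then $\Lambda$ can be chosen closed
\cite[I.1.2, Proposition 1]{Se}. Multiplication is then a homeomorphism and
$X\Lambda$ is $G_\delta$. $\square$

\bigskip

\noindent\textbf{Proof of Theorem \ref{packing}. }We use the same tiles,
whose construction did not involve the game. Let $H$, $X$ and $\mathcal{T}$
be as in Theorem \ref{main}. For $T\in\mathcal{T}$ the set $X+T$ is null.
Applying 2) to a constant cube with value outside $X+T$, we get a strictly
larger member of $\mathcal{T}$. So $\mathcal{T}$ contains a strictly
increasing chain of length $\omega_1$, whose union is a packing of
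cardinality $\aleph_1$. Together with 3) this proves the theorem for $H$.

This packing gives packings of cardinality $\aleph_1$ for the other tiles, as
in the previous proof. It remains to exclude packings that are larger or
perfect.

For some $\delta>0$ we have $\widetilde{X}\subseteq[c+\delta,c+1-\delta]$. A
packing for $\widetilde{X}$ that lies in an interval of length $\delta$
therefore projects injectively onto a packing for $X$ in
$\mathbb{R}/\mathbb{Z}$. A subset of $\mathbb{R}$ that is perfect, or has
cardinality at least $\aleph_2$, has a subset of the same kind in such an
interval. This settles the case of $\mathbb{R}$.

Finally let $H\leq G$, $X$ and $\Lambda$ be as at the end of the previous
proof, and let $Z$ be a packing for $X+\Lambda$. For $z\in G$ let $\psi(z)$
be the unique point of $(\Lambda+z)\cap H$. The map $\psi$ is Borel, and
\begin{equation*}
(X+\Lambda+z)\cap H=X+\psi(z).
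\end{equation*}
So $\psi$ maps $Z$ injectively onto a packing for $X$, and
$|Z|\leq\aleph_1$. If $Z$ were perfect, then $\psi(Z)$ would be an
uncountable analytic set and would contain a perfect packing for $X$.
$\square$

\bigskip

\noindent\textbf{Remark. }The covering theorem of \cite{Ab} needs only that
countable products of finite sets are covered by fewer than $\mathfrak{c}$
slaloms. This hypothesis does not suffice for Theorem \ref{tiling}. It holds
in the iterated Silver model, by the Sacks property. Suppose that in this
model a subgroup $T\leq\mathbb{R}$ of cardinality $\aleph_1$ has a Borel
transversal, and take a countable dense subgroup of $T$. Its coset relation
is not smooth, so the relation $E_0$ of eventual equality on
$2^{\mathbb{N}}$ embeds into it continuously \cite{HKL}. Pulling back the
tiles, we cover $2^{\mathbb{N}}$ by $\aleph_1$ Borel sets, none of which
contains two distinct $E_0$-equivalent points. These sets are all coded at an
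intermediate stage of the iteration, and the next Silver real lies in none of
them. Indeed, if a condition forced it into one of the sets, then changing a
bit left free by that condition would give a second generic real in the same
set. So no such subgroup exists in the Silver model.

\end{document}
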